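\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{A short proof of the Morse-Bott correspondence theorem\\
for autonomous Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bourgeois and Oancea which
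identifies the rigid Floer trajectories of a small perturbation of an
autonomous Hamiltonian with rigid Morse-Bott cascades, and of the
accompanying compactness and gluing statements in all indices. The
gluing uses no weights. We integrate local Sobolev norms along the
cylinder, which suits both the Floer equation and the slow gradient
flow.
\end{abstract}

\tableofcontents

\section{Introduction}

The nonconstant $1$-periodic orbits of an autonomous Hamiltonian $H$
come in circles. The perturbation $H_\delta$ of~\cite{CFHW} replaces
each circle by two nondegenerate orbits, the critical points of a Morse
function $f$. Bourgeois and Oancea~\cite{BO} proved that, for small
$\delta$, the rigid Floer trajectories of $H_\delta$ correspond
bijectively to rigid \emph{cascades}, that is, chains of Floer
trajectories of $H$ joined by gradient fragments of $f$. We give here a
short proof of this Correspondence Theorem.

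Cascades are due to Bourgeois~\cite{B} and Frauenfelder~\cite{Fr}. They
are hard to glue because a fragment of duration $T$ becomes a neck of
length $T/\delta$, along which the linearized equation is almost
degenerate. The solution in~\cite{BO} involves exponential weights with
a peak on each neck, norms corrected by finite dimensional terms,
auxiliary Fredholm problems for the fragments, and a specially adapted
chart. A separate argument shows that geometric convergence implies
convergence in these norms. Yao~\cite{Y} proves a correspondence theorem
in symplectizations by solving a coupled system of equations after two
successive pregluings; the case of one level is in the appendix
of~\cite{CGH}. Oh and Zhu~\cite{OZ} treat a related problem with power
weights, and related compactness results are in~\cite{Ca}. In finite
dimensions, Banyaga and Hurtubise~\cite{BH} deduce the correspondence
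from the Exchange Lemma.

Section~\ref{sec:floer} fixes the setting and lists the standard facts
that we quote. Section~\ref{sec:complex} defines cascades and states
Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:moduli}. The
Appendix proves the local estimates on long cylinders. None of the
compactness, gluing or asymptotic results of~\cite{BO} is used.

Informally, the result reads as follows.

\medskip
\noindent{\bf Theorem.} {\it Assume that the Morse-Bott data are regular.
\begin{enumerate}
\item[(a)] Floer trajectories of $H_{\delta_n}$, $\delta_n\to0$,
converge along a subsequence to a broken cascade.
\item[(b)] Every cascade, and every limit of cascades, arises in this
way.
\item[(c)] For index difference one and small $\delta$, the
trajectories of $H_\delta$ are regular, and passing to the limit is a
bijection between them and the cascades.
\end{enumerate}}

The proof rests on three observations. First, the $L^1$-norm of the
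error in an equation $a'=\delta\nabla f(a)$ does not change when time is
rescaled. We therefore measure errors by
$\int_\R\|\eta\|_{L^4([s,s+1]\times S^1)}\,ds$, and the linear estimate
along a neck reduces to Gronwall's inequality. Second, we vary the
length of a neck by putting a coefficient in the equation, so that the
domain stays fixed. In our norm the derivative with respect to this
coefficient is bounded, because the gradient fragment has finite length.
Third, one factor in the quadratic estimate is only a supremum norm. The
glued solution is thus unique in a uniform neighbourhood of the preglued
cylinder, and the compactness argument places every trajectory in such a
neighbourhood.

Several ingredients have a history. The pairing of $L^1$ errors with
bounded solutions is classical for ordinary differential
equations~\cite{Co}, and norms obtained by summing over unit bands occur
in~\cite[Ch.~3]{D}. Lemma~\ref{lem:three} is an inequality of the
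three-annulus type associated with Simon~\cite{Si}.
Formula~\eqref{eq:slow} is the first step in the expansion of a slow
manifold~\cite{Fe}. Uniform invertibility is proved by contradiction, as
is customary in Floer gluing~\cite[Ch.~9]{AD}. The durations of the
fragments already appear as parameters in~\cite{BO,Y}, and Hausdorff
convergence of cascades is used in~\cite{BH}.

\section{Floer trajectories}\label{sec:floer}

We work in the setting of~\cite{BO}. Let $(W,\omega)$ be a compact
symplectic manifold with contact type boundary and nondegenerate Reeb
orbits, such that $\omega$ has zero integral over every map $T^2\to W$.
Let $\widehat W$ be its completion, with cylindrical coordinate $t$. Let
$J=(J_\theta)_{\theta\in S^1}$ be a loop of compatible almost complex
structures which is standard at infinity. Our convention is
$\omega(X_H,\cdot)=dH$.

The Hamiltonian $H$ is a negative $C^2$-small Morse function on $W$.
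Outside $W$ it is an increasing function of $t$, which satisfies
$H''-H'>0$ until it becomes affine in $e^t$, with slope outside the
action spectrum. The linearized return map of a nonconstant orbit is the
sum of a nondegenerate map of the contact plane and a shear with
coefficient $e^{-t}(H''-H')\ne0$. Its fixed space is therefore $\R X_H$.
The set $\cP(H)$ of $1$-periodic orbits has finitely many components
$S$, each of which is a nondegenerate point or a Morse-Bott circle.

Fix disjoint tubular neighbourhoods of their images, which we call
\emph{tubes}. If $S$ is a circle of orbits of multiplicity $\ell$, its
tube has coordinates $(\vartheta,z)\in S^1\times\R^{\dim W-1}$ in which
these orbits are $\theta\mapsto(a+\ell\theta,0)$. We use $a\in S^1$ as a
coordinate on $S$. Let $f:\cP(H)\to\R$ be a Morse function with exactly
two critical points $\min S$, $\max S$ on each circle. If $S$ is a
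point, both symbols denote that point. We put
$$
H_\delta=H+\delta\,\rho(\vartheta,z)\,f(\vartheta-\ell\theta)
$$
in the tube of each circle and $H_\delta=H$ elsewhere. Here $\rho$ is a
cutoff function with values in $[0,1]$, equal to $1$ on $\{z=0\}$.

A {\bf trajectory} of $H_\delta$, $\delta\ge0$, is a solution
$u:\R\times S^1\to\widehat W$ of
\begin{equation}\label{eq:floer}
\p_su+J_\theta(\p_\theta u-X_{H_\delta})=0
\end{equation}
which converges uniformly to orbits $\ev_\pm(u)$ as $s\to\pm\infty$,
with $\p_su\to0$. We call it constant if it is independent of $s$. Fixed
capping surfaces assign to it a class $A\in H_2(W;\Z)$, and to each
nondegenerate orbit an index $\mu$. We write $D_u$ for the linearization
of~\eqref{eq:floer}, and
$$
I=I(p,q,A)=\mu(p)-\mu(q)+2\langle c_1(TW),A\rangle .
$$
We quote the following standard facts, in which $\delta_0>0$ is small.

\begin{enumerate}
\item[(F1)] For $0<\delta\le\delta_0$ the $1$-periodic orbits of
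$H_\delta$ are the critical points of $f$. They are nondegenerate, and
$\mu(\min S)=\mu(\max S)+\dim S$ \cite[Proposition~2.2]{CFHW}.

\item[(F2)] For $0\le\delta\le\delta_0$ all trajectories lie in one
compact set~\cite{V}. By the hypothesis on $\omega$ the action is single
valued and no spheres bubble off. Hence the energy of a trajectory is
the difference of the actions of its limits, and all trajectories
satisfy common $C^k$-bounds for every $k$~\cite{F,Sa}.

\item[(F3)] For $\delta>0$ the nondegenerate theory
applies~\cite{F,Sa,AD}. Trajectories converge exponentially. If a smooth
cylinder $u$ of class $A$ converges exponentially to $p$ and $q$, then
$D_u:W^{1,4}\to L^4$ is Fredholm of index $I(p,q,A)$, and
$\zeta\in W^{1,4}$ decays exponentially whenever $D_u\zeta$ has compact
support. If $\delta_n\to\delta>0$, trajectories of $H_{\delta_n}$
converge along a subsequence to a possibly broken trajectory of
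$H_\delta$.
\end{enumerate}

We denote by $\cM^A(p,q;H_\delta,J)$ the space of nonconstant
trajectories of $H_\delta$ from $p$ to $q$ in class $A$, modulo
translation. We denote by $\cM^A(S,S')$ the analogous space of
trajectories of $H$ from $S$ to $S'$.

The structure $J$ is {\bf regular} for $H$ if $D_u$ is surjective for
every trajectory $u$ of $H$. Here $D_u$ is the usual Morse-Bott
operator: it acts on sections $\xi$ which converge, at a small
exponential rate, to vectors $\xi^\pm$ tangent to $\cP(H)$. We use
regularity only through its standard consequence.

\begin{enumerate}
\item[(F4)] The space $\cM^A(S,S')$ is a manifold with tangent spaces
$\ker D_u/\R\p_su$. The maps $\ev_\pm$ are smooth, with differentials
$\xi\mapsto\xi^\pm$, and $\dim\ker D_u=I(\min S,\max S',A)$.
\end{enumerate}
The last equality is the Morse-Bott index formula,
see~\cite[Proposition~4]{BM}. It amounts to~(F3), with the zero
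eigenvalue of the asymptotic operator counted as negative at $-\infty$
and as positive at $+\infty$.

\section{The Morse-Bott complex}\label{sec:complex}

We give each circle $S$ the $L^2$-metric determined by
$\omega(\cdot,J_\theta\cdot)$. Let $g(a)\p_a$ be the gradient of $f$ and
let $\varphi_\sigma$ be its flow. Then $W^u(\max S)$ and $W^s(\min S)$
are points, while $W^u(\min S)$ and $W^s(\max S)$ are their respective
complements. Another metric, such as that of~\cite{BO}, only
reparametrizes the flow lines and gives the same cascades.

\begin{definition}
A {\bf fragment} from $a$ to $a'$ is a closed arc in $\cP(H)$, possibly
a single point, along which $f$ increases from $a$ to $a'$. Let $p,q$ be
critical points of $f$. A {\bf broken cascade} from $p$ to $q$ is a
tuple
$$
\bu=(c_0,[u_1],c_1,\dots,[u_m],c_m),\qquad m\ge0 .
$$
The {\bf levels} $u_i$ are nonconstant trajectories of $H$. Each $c_j$
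is a fragment, in a component $S_j$, from $\ev_+(u_j)$ to
$\ev_-(u_{j+1})$, where $\ev_+(u_0):=p$ and $\ev_-(u_{m+1}):=q$. If
$m=0$ we require $p\ne q$. The class $A$ of $\bu$ is the sum of the
classes of its levels.

We call $\bu$ a {\bf cascade} if $m=0$, or if $\ev_-(u_1)\in W^u(p)$,
$\ev_+(u_m)\in W^s(q)$ and each $c_j$, $0<j<m$, is traced by the flow in
some time $T_j\in\,]0,\infty[$. The set of cascades of class $A$ is
denoted by $\cM^A(p,q;H,f,J)$.
\end{definition}

If $c_j$ is a critical point, the duration $T_j$ is arbitrary and we do
not record it. A fragment which is a noncritical point has duration
zero. A {\bf string} of $\bu$ is a maximal run of levels joined by
fragments of duration zero. Thus every string of a cascade consists of
one level.

We regard orbits as constant cylinders. The {\bf hull} of a trajectory
consists of its translates and its two limits. The hull of a broken
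cascade is the union of its fragments and the hulls of its levels. Hulls
are compact subsets of $C^0(\R\times S^1,\widehat W)$, on which we fix a
metric for locally uniform convergence. The action drops along each
level, so a broken cascade is determined by its hull.
{\bf Convergence} will mean Hausdorff convergence of hulls. In
particular each level of the limit is a locally uniform limit of
translates, which is the notion of~\cite[Definition~4.2]{BO}.

For $k\ge1$ we consider the following condition.
\begin{enumerate}
\item[$(\mathrm T_k)$] All fibered products
$$
W^u(p)\times_{S_0}\cM^{A_1}(S_0,S_1)\times_{S_1}\cdots\times_{S_{k-1}}
\cM^{A_k}(S_{k-1},S_k)\times_{S_k}W^s(q)
$$
over the evaluation maps are cut out transversally.
\end{enumerate}
We call $f$ {\bf regular} if $(\mathrm T_1)$ and $(\mathrm T_2)$ hold.
This is the hypothesis $\{f_\gamma\}\in\mathcal F_{\mathrm{reg}}(H,J)$
of~\cite{BO}, in the form in which it is used there:
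$(\mathrm T_2)$, with $S_2$ a circle or a point, is what excludes
fragments of duration zero from rigid cascades.

\begin{theorem}[{\bf Correspondence Theorem}]\label{thm:main}
Let $J$ and $f$ be regular.
\begin{enumerate}
\item[(a)] Every sequence $[v_n]\in\cM^A(p,q;H_{\delta_n},J)$ with
$\delta_n\to0$ has a subsequence converging to a broken cascade from $p$
to $q$ of class $A$.

\item[(b)] Every broken cascade in the closure of $\cM^A(p,q;H,f,J)$ is
the limit as $\delta\to0$ of a family
$[v_\delta]\in\cM^A(p,q;H_\delta,J)$ defined for all small $\delta>0$.
A broken cascade from $p$ to $q$ of class $A$ lies in this closure if
$(\mathrm T_k)$ holds for the lengths $k$ of its strings, and in
particular if it has no fragment of duration zero.

\item[(c)] There is $\delta_1>0$ such that, for all $p,q,A$ with
$I(p,q,A)=1$:
\begin{enumerate}
\item[(i)] $D_v$ is surjective for all $[v]\in\cM^A(p,q;H_\delta,J)$
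and $0<\delta<\delta_1$;
\item[(ii)] $\bigcup_{0<\delta<\delta_1}\{\delta\}\times
\cM^A(p,q;H_\delta,J)$ is a $1$-manifold with finitely many components,
each of which projects diffeomorphically onto $]0,\delta_1[$;
\item[(iii)] each component converges as $\delta\to0$, and this defines
a bijection from the set of components to $\cM^A(p,q;H,f,J)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (c) is Theorem~3.7 of~\cite{BO}, and parts (a) and (b) correspond
to Propositions~4.7 and~4.22 there. The gluing in~\cite{BO} is carried
out for unbroken cascades with positive durations (Remark~4.23 there).
For these and for all their limits, (b) needs no extra hypothesis. The
conditions $(\mathrm T_k)$, $k\ge3$, serve only to recognize further
configurations as such limits.
\end{remark}

By (c), each cascade with $I=1$ inherits a sign from the corresponding
trajectory of $H_\delta$. Counting cascades with these signs defines the
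Morse-Bott complex, which thus coincides with the Floer complex of
$(H_\delta,J)$. The intrinsic description of the signs
in~\cite[Proposition~3.9]{BO} is a separate statement, which we do not
revisit.

\section{Moduli spaces of cascades}\label{sec:moduli}

We begin with local notation. The finite dimensional arguments are
in~\S\ref{sec:transv}, compactness is in~\S\ref{sec:compact}, and gluing
and the proof of Theorem~\ref{thm:main} are in~\S\ref{sec:gluing}.

Near a circle $S$ we write a cylinder $u$ as
$Z=(\vartheta\circ u-\ell\theta,\,z\circ u)$, with the first coordinate
lifted to $\R$. The orbits in $S$ become the constants $ae$, where
$e=(1,0,\dots,0)$. Equation~\eqref{eq:floer} becomes
$$
\p_sZ+G_\delta(Z)=0,\qquad G_\delta=G-\delta V .
$$
Here $G(Z)=J_\theta(\p_\theta u-X_H)$ vanishes on $\R e$, and $V$ is the
gradient of $\rho f(\vartheta-\ell\theta)$ for the metric
$\omega(\cdot,J_\theta\cdot)$. The operator $A_a=dG(ae)$ is the Hessian
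of the action. It is elliptic, has kernel $\R e$, and is self-adjoint
for the product
$\langle\xi,\eta\rangle_a=\int\omega(\xi,J_\theta\eta)\,d\theta$ along
the orbit $a$. The functional
$\pi_a\xi=\langle\xi,e\rangle_a/\langle e,e\rangle_a$ satisfies
$$
\pi_ae=1,\qquad\pi_aA_a=0,\qquad\pi_aV(ae)=g(a).
$$
There is thus a unique loop $w(a)$ with $A_aw(a)=V(ae)-g(a)e$ and
$\pi_aw(a)=0$. Taylor's formula gives
\begin{equation}\label{eq:slow}
G_\delta(\Gamma_\delta(a))=-\delta g(a)e+\delta^2r_\delta(a),
\qquad\text{where }\ \Gamma_\delta(a):=ae+\delta w(a).
\end{equation}
Both $w$ and $r_\delta$ are smooth in all variables. At a critical point
of $f$ we have $V(ae)=0$, so that $g$, $w$ and $r_\delta$ vanish there.
If $S$ is a point we use a chart centered at $S$, and we read $e$,
$\pi_a$, $V$, $g$, $w$, $r_\delta$ as zero.

The {\bf window} at $s$ is $[s,s+1]\times S^1$. We denote by $|\cdot|_s$
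and $|\cdot|_{1,s}$ the $L^4$ and $W^{1,4}$-norms on it. The latter
controls the $C^0$-norm. In the above coordinates we also use the
seminorm
$$
[\zeta]_s=|d\zeta|_s+|\zeta\bmod\R e|_s ,
$$
which vanishes exactly on the constants in $\R e$. Each of these three
quantities is at most its own integral over $[s-1,s+1]$. Let
$\overline\zeta(s)e$ be the mean of the $e$-component of $\zeta$ over
the window. The inequalities of Poincar\'e and H\"older give
\begin{equation}\label{eq:poincare}
|\zeta-\overline\zeta(s)e|_{1,s}\le C[\zeta]_s,\qquad
|\overline\zeta{}'(s)|\le[\zeta]_s .
\end{equation}
Fix $\eps_0>0$ such that $[Z]_s\le\eps_0$ confines the window to a
compact part of the tube. On the convex set $\{[Z]_s\le\eps_0\}$ the
maps $G,V:W^{1,4}\to L^4$ are smooth. Each of their derivatives is
bounded, since they are periodic in the direction $e$.

\subsection{Transversality}\label{sec:transv}

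\begin{lemma}\label{lem:index}
Every broken cascade has $I\ge1$. If $I=1$ it is a cascade, and each
$c_j$, $0<j<m$, is an arc of positive length without critical points.
\end{lemma}

\begin{proof}
For $m=0$ this follows from (F1). Otherwise let $p_i,q_i$ be the
critical points with $\ev_-(u_i)\in W^u(p_i)$ and
$\ev_+(u_i)\in W^s(q_i)$, and put $I_i=I(p_i,q_i,A_i)$, where $A_i$ is
the class of $u_i$. Then
\begin{align*}
I-1={}&\sum_{i=1}^m(I_i-1)
+\sum_{j=1}^{m-1}\big(\mu(q_j)-\mu(p_{j+1})+1\big)\\
&+\big(\mu(p)-\mu(p_1)\big)+\big(\mu(q_m)-\mu(q)\big).
\end{align*}
By (F4) and $(\mathrm T_1)$, the level $[u_i]$ lies in a manifold of
dimension $I_i-1$, so $I_i\ge1$. The terms of the second sum are
nonnegative by (F1). So are the last two terms, since a fragment which
starts at a maximum or ends at a minimum is a point.

If $I=1$ all terms vanish. Then $p_1=p$, $q_m=q$, and for $0<j<m$ the
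component $S_j$ is a circle with $q_j=\max S_j$ and $p_{j+1}=\min S_j$.
Thus $c_j$ neither starts at the minimum nor ends at the maximum, and it
contains no critical point. If it were a point, $([u_j],[u_{j+1}])$
would lie in a fibered product of dimension $-1$, contrary to
$(\mathrm T_2)$.
\end{proof}

Call the negative end of a level \emph{pinned} if it is the maximum of a
circle, and the positive end pinned if it is the minimum of a circle.
Condition $(\mathrm T_1)$ says that evaluation at the pinned ends of a
level is a submersion. If $c_j$, $0<j<m$, is a critical point on a
circle, exactly one of the two adjacent ends is pinned. Since the levels
form a chain, we can list them so that, for every such $j$, the level
with that pinned end comes after the other one. We call this a
\emph{good order}.

Consider a cascade with $m\ge1$, with chosen representatives $u_i$ and
durations $T_j$. Let $\cT$ be the space of tuples
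$(\xi_1,\dots,\xi_m,\tau)$, with $\xi_i\in\ker D_{u_i}$ and
$\tau\in\R^{m-1}$, such that
\begin{equation}\label{eq:match}
\begin{gathered}
\xi_1^-\in TW^u(p),\qquad\xi_m^+\in TW^s(q),\\
\xi_{j+1}^-=d\varphi_{T_j}\,\xi_j^++\tau_j\,g(\ev_-(u_{j+1})),
\qquad0<j<m .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:dim}
We have $\dim\cT=I+m-1$.
\end{lemma}

\begin{proof}
The conditions~\eqref{eq:match} can be solved with arbitrary
inhomogeneous terms. Indeed, choose the $\xi_i$ in a good order, using
$(\mathrm T_1)$ to satisfy the conditions at the pinned ends. Each
remaining nontrivial condition has $g\ne0$ and is solved by its own
$\tau_j$. By (F1) and (F4), the dimension is therefore
\begin{multline*}
\sum_i\dim\ker D_{u_i}+(m-1)-\sum_{0<j<m}\dim S_j\\
-\operatorname{codim}W^u(p)-\operatorname{codim}W^s(q)=I+m-1.
\end{multline*}
\end{proof}

\begin{lemma}\label{lem:dense}
If $(\mathrm T_k)$ holds for the lengths $k$ of the strings of a broken
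cascade $\bu$, then $\bu$ is a limit of cascades with the same $p,q,A$.
\end{lemma}

\begin{proof}
By $(\mathrm T_k)$ we can move the levels of a string slightly, so that
each fragment of duration zero opens in the direction of the flow and
the pinned ends take any prescribed nearby positions. Do this for all
strings in a good order. A pinned end adjacent to $c_j$ is placed as
follows. If $c_j$ is an arc of positive length, move the end into its
interior. If $c_j$ is a point and $j\in\{0,m\}$, keep the end fixed. If
$c_j$ is a point and $0<j<m$, the opposite end has already been moved to
some nearby $a$; put the pinned end at $\varphi_1(a)$ if it is negative
and at $\varphi_{-1}(a)$ if it is positive. The result is a cascade
arbitrarily close to $\bu$.
\end{proof}

\subsection{Compactness}\label{sec:compact}

We call a window of a cylinder \emph{thin} if $Z$ is defined on it, for
some $S$, and $[Z]_s<\eps_1$. Here $\eps_1$ is the constant of
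Proposition~\ref{prop:neck}.

\begin{proposition}\label{prop:compact}
Let $[v_n]\in\cM^{A_n}(p,q;H_{\delta_n},J)$ with $\delta_n\to0$. Along a
subsequence, $A_n$ is constant and $[v_n]$ converges to a broken cascade
of that class.
\end{proposition}

\begin{proof}
We pass to subsequences freely. By (F2), windows of the $v_n$ whose
energies tend to zero converge smoothly to an orbit of $H$, and are
eventually thin. So for large $n$ each window which is not thin carries
a definite amount of energy, and the number of disjoint such windows is
bounded. We obtain $K$ and positions $s_1^n<\dots<s_m^n$ of non-thin
windows, with $s_{i+1}^n-s_i^n\to\infty$, such that the window at $s$ is
thin whenever
$$
d_n(s):=\min_i|s-s_i^n|\ge K .
$$
If $m=0$ we put $d_n=\infty$. The translates $v_n(s_i^n+\cdot)$ converge
in $C^\infty_{\rm loc}$ to nonconstant solutions $u_i$. These are
trajectories of $H$ by Proposition~\ref{prop:neck}(a)
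and~\eqref{eq:poincare}.

The set $\{d_n\ge K\}$ consists of $m+1$ intervals, which we call necks.
The $j$-th neck, $0\le j\le m$, is mapped to the tube of a single
component $S_j$. Put $a_n=\overline Z$ there.
Proposition~\ref{prop:neck}(a) gives
\begin{equation}\label{eq:thin}
|a_n'(s)|\le[Z]_s\le C(\delta_n+e^{-\lambda d_n(s)}).
\end{equation}
The \emph{middle} of the neck is the part where
$d_n\ge K+\delta_n^{-1/2}$, or its midpoint if that part is empty.
Between $d_n=L$ and the middle, $a_n$ varies by at most
$Ce^{-\lambda L}+o(1)$. Letting $n\to\infty$ and then $L\to\infty$, we
see that the values of $a_n$ at the two ends of the middle tend to
$\ev_+(u_j)$ and $\ev_-(u_{j+1})$. At an infinite end the value is $p$
or $q$. On the middle, Proposition~\ref{prop:neck}(b) gives
\begin{equation}\label{eq:pseudo}
\frac{da_n}{d\sigma}=g(a_n)+o(1)\quad\text{uniformly, where }
\sigma=\delta_ns .
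\end{equation}
Suppose $S_j$ is a circle. Outside shrinking neighbourhoods of the two
critical points, $a_n$ then moves strictly in the direction of the flow.
It cannot return to the neighbourhood of the minimum or leave that of
the maximum, so it uses at most one of the two arcs between them. Its
image therefore converges to a fragment $c_j$ from $\ev_+(u_j)$ to
$\ev_-(u_{j+1})$. If $S_j$ is a point, put $c_j=S_j$.

This defines a broken cascade; for $m=0$, note that $p\ne q$ because
$v_n$ has positive energy. Translates $v_n(t_n+\cdot)$ with $d_n(t_n)$
bounded accumulate exactly on the translates of the $u_i$.
By~\eqref{eq:thin}, those with $d_n(t_n)\to\infty$ accumulate exactly on
the points of the $c_j$. Hence the hulls converge. Each tube retracts
onto a circle or a point, so the necks contribute nothing to the
homology class. Thus $A_n$ is eventually the sum of the classes of the
$u_i$.
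\end{proof}

\subsection{Gluing}\label{sec:gluing}

Fix a cascade $\bu\in\cM^A(p,q;H,f,J)$, with representatives $u_i$ and
durations $T_j$. If $m=0$, we regard $\bu$ instead as having one level
$u_1$, the constant cylinder at a noncritical point of $c_0$. Then
$\cT=\ker D_{u_1}=\R e$, and Lemma~\ref{lem:dim} still holds. We may
thus assume $m\ge1$. From now on $\delta>0$ is small, and constants may
depend on $\bu$ but not on $\delta$.

\medskip
\noindent{\bf Pregluing.}
Put $\sigma_1=0$, $\sigma_{j+1}=\sigma_j+T_j$ for $0<j<m$, and
$\sigma_0=-\infty$, $\sigma_{m+1}=\infty$. For
$\sigma_j<\sigma<\sigma_{j+1}$ let $c(\sigma)$ be the flow line tracing
$c_j$, so that $c(\sigma_i\pm0)=\ev_\pm(u_i)$. With $\lambda$ as in
Proposition~\ref{prop:neck}, put
$$
s_i=\sigma_i/\delta,\qquad d(s)=\min_{1\le i\le m}|s-s_i|,\qquad
R=\frac1{2\lambda}\ln\frac1\delta .
$$
We define $u_\delta(s)=u_i(s-s_i)$ for $|s-s_i|\le R$ and
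$u_\delta(s)=\Gamma_\delta(c(\delta s))$ for $d(s)\ge R+1$. In between
we interpolate in the coordinates $Z$ with a fixed cutoff function.

Fix $K\ge2$ so large that $[u_\delta]_s\le\eps_0/2$ on the \emph{necks}
$\{d\ge K\}$. The $u_i$ converge at the rate $e^{-\lambda|s|}$, and
$\delta R\le C\sqrt\delta=Ce^{-\lambda R}$. Hence
\begin{equation}\label{eq:tail}
|u_\delta-\Gamma_\delta(c(\delta\,\cdot))|_{1,s}\le Ce^{-\lambda d(s)}
\qquad\text{for }d(s)\ge K.
\end{equation}
The curve $c$ converges exponentially to $p$ and $q$. So the values of
$g$, $w$, $\p_\theta w$, $r_\delta$ at $c(\delta s)$ are bounded by a
function $Ce^{-\delta|s|/C}$, whose integral is $O(1/\delta)$. Together
with~\eqref{eq:tail} this gives
\begin{equation}\label{eq:length}
\int_{d\ge K}[u_\delta]_s\,ds\le C .
\end{equation}

\noindent{\bf The equation and the norms.}
Choose a Riemannian metric on $\widehat W$ which is Euclidean in the
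coordinates of the tubes. For $0<j<m$ choose
$\chi_j\in C_c^\infty(]\sigma_j,\sigma_{j+1}[)$ with integral $1$, and
put
$$
\chi_\tau(s)=\sum_j\tau_j\chi_j(\delta s),\qquad
\Theta_\tau(s)=s+\int_0^s\chi_\tau ,\qquad\tau\in\R^{m-1}.
$$
For small $\tau$, the diffeomorphism $\Theta_\tau$ changes the distance
between $s_j$ and $s_{j+1}$ to $(T_j+\tau_j)/\delta$. Given a vector
field $\zeta$ along $u_\delta$, let $u=\exp_{u_\delta}\zeta$ and
$$
F(\zeta,\tau)=\Pi\big(\p_su+(1+\chi_\tau)\,
J_\theta(\p_\theta u-X_{H_\delta})\big),
$$
where $\Pi$ is parallel transport back to $u_\delta$. Then
$F(\zeta,\tau)=0$ if and only if $u\circ\Theta_\tau^{-1}$
solves~\eqref{eq:floer}. On the necks we simply have
$$
F(\zeta,\tau)=\p_sZ+(1+\chi_\tau)G_\delta(Z),\qquad Z=u_\delta+\zeta .
$$
For $x=(\zeta,\tau)$ and a vector field $\eta$ along $u_\delta$ we put
\begin{gather*}
|x|_\infty=|\tau|+\sup_s|\zeta|_{1,s},\qquad
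\|\eta\|=\int_\R|\eta|_s\,ds,\\
\|x\|=|x|_\infty+\int_{d\ge K}[\zeta]_s\,ds
+\delta\int_\R|\zeta|_{1,s}\,ds .
\end{gather*}
Let $\cX$ and $\cY$ be the Banach spaces defined by $\|x\|<\infty$ and
$\|\eta\|<\infty$, and let $\cD=dF(0)$.

\begin{lemma}\label{lem:quad}
We have $\|F(0)\|\le C\sqrt\delta$. For $|x|_\infty$ below a fixed
constant, $F$ is a $C^1$-map from $\cX$ to $\cY$ and
\begin{equation}\label{eq:quad}
\|dF(x)y-\cD y\|\le C\big(|x|_\infty\|y\|+\|x\|\,|y|_\infty\big).
\end{equation}
In particular $\|F(x)-F(0)-\cD x\|\le C|x|_\infty\|x\|$.
\end{lemma}

\begin{proof}
Where $d\le R-1$ we have $|F(0)|_s\le C\delta$. Where $|d-R|\le2$, the
map $u_\delta$ is $O(\sqrt\delta)$-close to an orbit in
$|\cdot|_{1,s}$, so $|F(0)|_s\le C\sqrt\delta$. Elsewhere
\eqref{eq:slow} gives $F(0)=\delta^2(gw'+r_\delta)(c(\delta s))$. The
total is $O(\delta R+\sqrt\delta+\delta)=O(\sqrt\delta)$.

Since $G$ vanishes on $\R e$, so do $dG(Z)\xi$ and $d^2G(Z)(\xi,\xi')$
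when all their arguments lie in $\R e$. Comparing $Z,\xi,\xi'$ with
their means by~\eqref{eq:poincare}, we get
\begin{align*}
|dG(Z)\xi|_s&\le C\big([Z]_s|\xi|_{1,s}+[\xi]_s\big),\\
|d^2G(Z)(\xi,\xi')|_s&\le C\big([Z]_s|\xi|_{1,s}|\xi'|_{1,s}
+[\xi]_s|\xi'|_{1,s}+|\xi|_{1,s}[\xi']_s\big).
\end{align*}
For $y=(\xi,\alpha)$ and $y'=(\xi',\alpha')$ we have on the necks
$$
d^2F(x)(y,y')=(1+\chi_\tau)\,d^2G_\delta(Z)(\xi,\xi')
+\chi_\alpha\,dG_\delta(Z)\xi'+\chi_{\alpha'}\,dG_\delta(Z)\xi .
$$
The terms coming from $\delta V$ are controlled by the last term of the
norm on $\cX$. The set $\{d<K\}$ has bounded length, and $d^2F$ is
uniformly bounded on its windows. Integrating in $s$ and
using~\eqref{eq:length}, we obtain
$$
\|d^2F(x)(y,y')\|\le C\big((1+\|x\|)|y|_\infty|y'|_\infty
+\|y\|\,|y'|_\infty+|y|_\infty\|y'\|\big).
$$
Apply this at the points $tx$, $0\le t\le1$, with $y'=x$, and integrate
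in $t$.
\end{proof}

By Lemma~\ref{lem:dim} we can choose a linear map
$\Lambda(\xi_1,\dots,\xi_m,\tau)\in\R^{I+m-1}$ which restricts to an
isomorphism on $\cT$, and which depends on the vector fields $\xi_i$
only through their restrictions to a compact set, continuously in $C^0$.
For instance, take suitable combinations of $\tau$ and of point values.
We define $\Lambda$ on $\cX$ by setting $\xi_i=\zeta(s_i+\cdot)$.

\begin{proposition}\label{prop:linear}
For small $\delta$ the operator
$(\cD,\Lambda):\cX\to\cY\oplus\R^{I+m-1}$ is invertible, and its
inverse is bounded independently of $\delta$.
\end{proposition}

\begin{proof}
Fix $N$ such that the coefficient $Ce^{-\kappa N}$ in
Lemma~\ref{lem:three} is at most $1/4$. Let $L\ge K+1$, and let $\delta$
be small depending on $L$. For $y=(\zeta,\tau)\in\cX$ with $\|y\|=1$ put
$$
E=\|\cD y\|+\delta+e^{-\lambda L},\qquad
b=|\tau|+\int_{d\le L+N}|\zeta|_{1,s}\,ds .
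$$
In Steps 1--3 we show, with constants independent of $L$, that
\begin{equation}\label{eq:local}
1\le C(E+b).
\end{equation}

\emph{Step 1: the equation on the necks.}
Write $a=a(s)=c(\delta s)$ and
$dG_\delta(\Gamma_\delta(a))=A_a+\delta B$. Then $B$ is a first order
operator in $\theta$ with uniformly bounded coefficients.
Differentiating~\eqref{eq:slow} in $a$ and applying $\pi_a$ gives
$$
\pi_aBe=-g'(a)+O(\delta).
$$
On the necks
$\cD y=\p_s\zeta+dG_\delta(u_\delta)\zeta+\chi_\tau G_\delta(u_\delta)$,
and $u_\delta=\Gamma_\delta(a)$ on the support of $\chi_\tau$.
By~\eqref{eq:slow} and~\eqref{eq:tail} we get
\begin{equation}\label{eq:lin}
\p_s\zeta+A_a\zeta+\delta B\zeta=\delta\chi_\tau g(a)e+\eta,\qquad
\int_{d\ge L-1}|\eta|_s\,ds\le CE .
\end{equation}

\emph{Step 2: the tangential part.}
Put $h(s)=\pi_{a(s)}\zeta(s)$ and $\zeta^\perp=\zeta-he$. The map
$\zeta\mapsto\zeta^\perp$ kills $\R e$, so~\eqref{eq:poincare} gives
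\begin{equation}\label{eq:split}
|\zeta^\perp|_{1,s}\le C[\zeta]_s,\qquad
|\zeta|_{1,s}\le C\big([\zeta]_s+|h(s)|\big).
\end{equation}
If $S_j$ is a point, then $h=0$ on the $j$-th neck. Otherwise we use
\eqref{eq:lin}, $\pi_aA_a=0$ and $(\p_a\pi_a)e=0$ to find
$$
h'-\delta g'(a)h-\delta\chi_\tau g(a)
=\pi_a\eta+\delta\big(g(a)\,\p_a\pi_a-\pi_aB\big)\zeta^\perp
+O(\delta^2)h .
$$
The right hand side has $L^1$-norm at most $CE$ on $\{d\ge L\}$. This
bound is unchanged in the variable $\sigma=\delta s$. On the interval
from $\sigma_j+\delta L$ to $\sigma_{j+1}-\delta L$ we thus have
\begin{equation}\label{eq:ode}
\frac{dh}{d\sigma}=g'(c)h+\tau_j\chi_j\,g(c)+k,\qquad
\int|k|\,d\sigma\le CE,
\end{equation}
where the term in $\tau_j$ is absent for $j=0,m$. We claim that
\begin{equation}\label{eq:h}
\sup_{d\ge L}|h|+\delta\int_{d\ge L}|h|\,ds\le C(E+b).
\end{equation}
Where $d=L$ we have $|h|\le Cb$, so on bounded $\sigma$-intervals this
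is Gronwall's inequality. Now take a half-line $[\sigma_*,\infty[$ on
which $g'(c)/g'(q)\ge1/2$. Since $y\in\cX$, the function $h$ is
integrable and tends to zero. Integrating $d|h|/d\sigma$ gives
\begin{equation}\label{eq:end}
\Big|\,|h(\sigma_*)|+\int_{\sigma_*}^\infty g'(c)|h|\,d\sigma\Big|
\le CE .
\end{equation}
This bounds $\int|h|\,d\sigma$, and then~\eqref{eq:ode} bounds
$\sup|h|$. The negative end is symmetric, and~\eqref{eq:h} follows.

\emph{Step 3: the normal part.}
For $d(s)\ge L+N$ apply Lemma~\ref{lem:three} with the constant value
$a(s)$. The function $a$ varies by $O(\delta)$ over the windows
involved, so~\eqref{eq:lin} gives
$$
[\zeta]_s\le\tfrac14\big([\zeta]_{s-N}+[\zeta]_{s+N}\big)
+C\sum_{|l|\le N}\big(|\eta|_{s+l}+\delta|\zeta|_{1,s+l}
+\delta|\chi_\tau|_{s+l}\big).
$$
By~\eqref{eq:split} and~\eqref{eq:h} we have
$\delta\int_{d\ge L}|\zeta|_{1,s}\,ds\le C(E+b)$. Also
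$\delta\int|\chi_\tau|_s\,ds\le Cb$. Integration yields
$$
\int_{d\ge L+N}[\zeta]_s\,ds\le\tfrac12\int_{d\ge L}[\zeta]_s\,ds
+C(E+b),
$$
and therefore $\int_{d\ge K}[\zeta]_s\,ds\le C(E+b)$.
With~\eqref{eq:split} and~\eqref{eq:h}, this also bounds
$\sup_s|\zeta|_{1,s}$. Every term of $\|y\|$ is now at most $C(E+b)$,
which proves~\eqref{eq:local}.

\emph{Step 4: the estimate $\|y\|\le C(\|\cD y\|+|\Lambda y|)$.}
If it fails, there are $\delta_n\to0$ and $y_n=(\zeta_n,\tau^n)$ with
$\|y_n\|=1$, $\|\cD y_n\|\to0$ and $\Lambda y_n\to0$. By Rellich's
theorem and the local elliptic estimate we may assume that
$\tau^n\to\tau$ and $\zeta_n(s_i+\cdot)\to\xi_i$ in
$W^{1,4}_{\rm loc}$. The limits satisfy $D_{u_i}\xi_i=0$ and
$|\xi_i|_{1,s}\le1$. Hence $\xi_i\in\ker D_{u_i}$ by
Proposition~\ref{prop:neck}(c).

The value of $h_n$ at $s=s_i\pm L$ tends to $\xi_i^\pm$ as $n\to\infty$
and then $L\to\infty$. In the same double limit $E\to0$. Since
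$d\varphi_\sigma$ preserves the gradient and $\int\chi_j=1$, variation
of constants in~\eqref{eq:ode} gives the second line
of~\eqref{eq:match}. The condition $\xi_m^+\in TW^s(q)$ is vacuous
unless $q$ is the minimum of a circle. In that case $c\equiv q$ on the
last neck and $g'(q)>0$, so~\eqref{eq:end} with
$\sigma_*=\sigma_m+\delta_nL$ gives $\xi_m^+=0$. The condition at $p$ is
symmetric.

Thus $(\xi_1,\dots,\xi_m,\tau)$ lies in $\cT\cap\ker\Lambda=0$. For each
fixed $L$ it follows that $b\to0$, and~\eqref{eq:local} becomes
$1\le Ce^{-\lambda L}$. This is false for large $L$.

\emph{Step 5: surjectivity.}
By (F3), the operator $(\cD,\Lambda)$ has index zero from
$W^{1,4}\oplus\R^{m-1}$ to $L^4\oplus\R^{I+m-1}$, and any $y$ in this
domain for which $\cD y$ has compact support belongs to $\cX$. By Step~4
it is injective, hence bijective. So $(\cD,\Lambda)\cX$ contains all
pairs whose first entry has compact support. These are dense in
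$\cY\oplus\R^{I+m-1}$, and the range is closed by Step~4.
\end{proof}

\begin{proposition}\label{prop:glue}
There is $\eps>0$ such that, for small $\delta$, the equations $F(x)=0$,
$\Lambda x=0$ have exactly one solution $x_\delta\in\cX$ with
$|x_\delta|_\infty\le\eps$. It defines a trajectory
$[v_\delta^{\bu}]\in\cM^A(p,q;H_\delta,J)$ with surjective
linearization, and $[v_\delta^{\bu}]\to\bu$ as $\delta\to0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quad} and Proposition~\ref{prop:linear}, the map
$$
x\longmapsto x-(\cD,\Lambda)^{-1}(F(x),\Lambda x)
$$
is $\frac12$-Lipschitz on a ball about $0\in\cX$ of radius independent
of $\delta$, and it moves $0$ by $O(\sqrt\delta)$. It has a unique fixed
point $x_\delta=(\zeta,\tau)$ in this ball, and
$\|x_\delta\|\le C\sqrt\delta$. Any solution $x\in\cX$ with
$|x|_\infty\le\eps$ satisfies
$$
\|x\|\le C\|\cD x\|\le C\sqrt\delta+C\eps\|x\| .
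$$
For $C\eps\le\frac12$ it therefore lies in the ball, and equals
$x_\delta$.

Put $v=v_\delta^{\bu}=(\exp_{u_\delta}\zeta)\circ\Theta_\tau^{-1}$. By
elliptic regularity this is a trajectory from $p$ to $q$, and its class
is $A$. The closure of the set of translates of $u_\delta$ converges to
the hull of $\bu$ by construction. Since $\zeta\to0$ and
$\Theta_\tau'\to1$ uniformly, so does the hull of $v$.

By~\eqref{eq:quad}, the operator $(dF(x_\delta),\Lambda)$ is still
invertible, so $dF(x_\delta)$ is onto $\cY$. Up to bundle isomorphisms
and the change of variable $\Theta_\tau$, its restriction to the
variable $\zeta$ is $D_v$, and the variables $\tau_j$ contribute
sections $\beta_j'(s)\,\p_sv$ with $\beta_j'$ of compact support. These
equal $D_v(\beta_j\p_sv)$. Hence the range of $D_v:W^{1,4}\to L^4$
contains every compactly supported section. It is closed, so $D_v$ is
surjective.
\end{proof}

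If $I=1$ we make a specific choice of $\Lambda$. In this case $\cT$ has
dimension $m$, so it is spanned by the $\p_su_i$ when the levels are
nonconstant. We choose points $z_i\in\R\times S^1$ with
$\p_su_i(z_i)\neq0$ and let
$\Lambda=\big(\langle\xi_i(z_i),\p_su_i(z_i)\rangle\big)_i$. For a
constant level we let $\Lambda=\overline{\xi_1}(0)$.

\begin{proposition}\label{prop:onto}
Let $I=1$, and let $[v_n]\in\cM^A(p,q;H_{\delta_n},J)$ converge to
$\bu$, with $\delta_n\to0$. Then $[v_n]=[v_{\delta_n}^{\bu}]$ for large
$n$.
\end{proposition}

\begin{proof}
It is enough to prove this along a subsequence, so we may use $s_i^n$
and $a_n$ from the proof of Proposition~\ref{prop:compact}. After a
bounded change of the $s_i^n$, the limits of $v_n(s_i^n+\cdot)$ are our
representatives $u_i$. A further change by $o(1)$ makes
$\exp_{u_i}^{-1}v_n(s_i^n+\cdot)$ orthogonal to $\p_su_i$ at $z_i$, by
the intermediate value theorem. If $u_1$ is a constant level, we choose
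$s_1^n$ with $a_n(s_1^n)=u_1$ instead. We translate $v_n$ so that
$s_1^n=0$.

By Lemma~\ref{lem:index}, $g$ has no zero on $c_j$ for $0<j<m$.
Hence~\eqref{eq:pseudo} gives
$$
\tau_j^n:=\delta_n(s_{j+1}^n-s_j^n)-T_j\longrightarrow0 .
$$
The maps $\Theta_n=\Theta_{\tau^n}$ satisfy $\Theta_n(s_i)=s_i^n$ and
are translations near the $s_i$. Moreover $\Theta_n'\to1$ and
$\delta_n(\Theta_n(s)-s)\to0$ uniformly. We claim that
\begin{equation}\label{eq:close}
\sup_{d(s)\ge L}
\operatorname{dist}\big(a_n(\Theta_n(s)),c(\delta_ns)\big)
\le Ce^{-\lambda L}+o(1).
\end{equation}
For bounded $\delta_ns$ this follows from~\eqref{eq:thin},
\eqref{eq:pseudo} and Gronwall's inequality. It extends to the whole
last neck. Indeed, if $q$ is the maximum of a circle, then for large $n$
neither $a_n$ nor $c$ can leave a given small interval about $q$ once
inside it. Otherwise $c_m=\{q\}$, and $a_n\to q$ uniformly on the middle
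of the neck. The first neck is symmetric.

On $\{d\le L\}$, the maps $v_n\circ\Theta_n$ and $u_{\delta_n}$ become
$C^1$-close. On $\{d\ge L\}$, their difference is at most
$Ce^{-\lambda L}+o(1)$ in every $|\cdot|_{1,s}$, by~\eqref{eq:poincare},
\eqref{eq:thin}, \eqref{eq:tail} and~\eqref{eq:close}. As $L$ is
arbitrary,
$$
v_n\circ\Theta_n=\exp_{u_{\delta_n}}\zeta_n,\qquad
x_n=(\zeta_n,\tau^n),\qquad|x_n|_\infty\to0 .
$$
For each $n$ the section $\zeta_n$ decays exponentially by (F3), so
$x_n\in\cX$. We have $F(x_n)=0$ and $\Lambda x_n=0$ by construction.
Proposition~\ref{prop:glue} gives $x_n=x_{\delta_n}$ for large $n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Part (a) is Proposition~\ref{prop:compact}. By
Proposition~\ref{prop:glue}, the Hausdorff distance from a given cascade
to the nearest element of $\cM^A(p,q;H_\delta,J)$ tends to zero with
$\delta$. This property passes to limits of cascades. Together with
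Lemma~\ref{lem:dense}, this proves (b).

We claim that for $\delta$ below some $\delta_1$ every nonconstant
trajectory of $H_\delta$ with $I\le1$ has $I=1$, has surjective
linearization, and is a translate of $v_\delta^{\bu}$ for some cascade
$\bu$ with $I=1$. Otherwise take counterexamples with $\delta_n\to0$.
There are finitely many pairs $p,q$, so by
Proposition~\ref{prop:compact} a subsequence converges to a broken
cascade with $I\le1$. By Lemma~\ref{lem:index} this is a cascade with
$I=1$, and Propositions~\ref{prop:glue} and~\ref{prop:onto} give a
contradiction. This proves the claim, and with it (i).

Let $\cM$ be the union of the spaces in (ii) over all $p,q,A$ with
$I=1$. By (i) and the implicit function theorem, $\cM$ is a $1$-manifold
and its projection to $]0,\delta_1[$ is a local diffeomorphism. Every
nonconstant trajectory has $I\ge1$, so no breaking occurs and the
projection is proper by (F3). It is therefore a finite covering of an
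interval. This proves (ii).

Distinct cascades have distinct hulls. So any finite set of cascades
with $I=1$ gives distinct $[v_\delta^{\bu}]$ for small $\delta$, and the
number of such cascades is at most the number of sheets of $\cM$. With
the claim, it follows that $\bu\mapsto[v_\delta^{\bu}]$ is a bijection
onto the fiber of $\cM$ for all small $\delta$. Along a component of
$\cM$ the hull varies continuously, and as $\delta\to0$ it approaches
the finite set of hulls of these cascades. It therefore converges to one
of them. The resulting map from components to cascades is inverse to the
above bijection and preserves $p,q,A$. This proves (iii).
\end{proof}

\appendix
\section{Appendix: Estimates on long cylinders}

We use only the notation from the beginning of Section~\ref{sec:moduli},
and we put $D_a=\p_s+A_a$ for a constant $a\in S$.

\begin{lemma}\label{lem:three}
There are $C,\kappa>0$ such that, for every $a\in S$, every integer
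$N\ge2$ and every $\zeta\in W^{1,4}([s-N,s+N+1]\times S^1)$,
$$
[\zeta]_s\le Ce^{-\kappa N}\big([\zeta]_{s-N}+[\zeta]_{s+N}\big)
+C\sum_{|l|\le N}|D_a\zeta|_{s+l}.
$$
\end{lemma}

\begin{proof}
We may take $s=0$. As $S$ is compact and $\ker A_a=\R e$ for all $a$,
the nonzero eigenvalues of the $A_a$ lie outside some interval
$]-\kappa,\kappa[$. Put $\eta=D_a\zeta$, and split
$\zeta=he+\zeta_++\zeta_-$ according to the zero, positive and negative
spectrum of $A_a$. Then $h'=\pi_a\eta$. We solve for $\zeta_+$ forwards
from $t_-$ and for $\zeta_-$ backwards from $t_+$. For
$t_-\le t\le t_+$ this gives, in the norm of
$\langle\cdot,\cdot\rangle_a$,
$$
\|\zeta_\pm(t)\|_a\le e^{-\kappa|t-t_\mp|}\|\zeta_\pm(t_\mp)\|_a
+\int_{t_-}^{t_+}\|\eta\|_a .
$$
Average over $t_-\in[-N,-N+1]$ and $t_+\in[N,N+1]$, and
use~\eqref{eq:poincare}. We find that $\|\zeta(t)-h(0)e\|_a$ is bounded,
for $-1\le t\le2$, by the right hand side of the asserted inequality.
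Now apply the interior elliptic estimate
$$
|\xi|_{1,0}\le C\big(\|D_a\xi\|_{L^4([-1,2]\times S^1)}
+\|\xi\|_{L^2([-1,2]\times S^1)}\big)
$$
to $\xi=\zeta-h(0)e$.
\end{proof}

We shall iterate this inequality as follows. Let $\phi\ge0$ be a bounded
function on an interval, and let $d(s)\in[0,\infty]$ now denote the
distance from $s$ to the boundary of that interval. Suppose that
$\phi(s)\le\frac12\sup_{|t-s|\le N}\phi(t)+\gamma$ whenever $d(s)>N$.
Then, by induction on $k$,
\begin{equation}\label{eq:iterate}
\phi(s)\le2^{-k}\sup\phi+2\gamma\qquad\text{whenever }d(s)>kN .
\end{equation}

\begin{proposition}\label{prop:neck}
There are $\eps_1\in\,]0,\eps_0[$ and $\lambda,C>0$ with the following
properties. Let $0\le\delta\le\delta_0$, and let $Z$ solve
$\p_sZ+G_\delta(Z)=0$ with $[Z]_s\le\eps_1$ for all $s$ in an interval.
\begin{enumerate}
\item[(a)] We have $[Z]_s\le C(\delta+e^{-\lambda d(s)})$.
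\item[(b)] For $d(s)\ge\delta^{-1/2}$ we have
$\overline Z{}'(s)=\delta g(\overline Z(s))+o(\delta)$ as $\delta\to0$,
uniformly in $Z$ and $s$.
\item[(c)] A trajectory $u$ of $H$ satisfies
$|u-\ev_\pm(u)|_{1,s}=O(e^{-\lambda|s|})$ as $s\to\pm\infty$. Every
solution of $D_u\xi=0$ with $\sup_s|\xi|_{1,s}<\infty$ converges
exponentially to vectors $\xi^\pm$ tangent to $\cP(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d(s)>N$, $a=\overline Z(s)$ and $M=\sup_{|t-s|\le N}[Z]_t$.
Constants which depend on $N$ are written $C_N$. For $|t-s|\le N$ we
have $|Z-ae|_{1,t}\le C_NM$ by~\eqref{eq:poincare}. Expanding the
equation at $ae$ gives
\begin{equation}\label{eq:taylor}
|D_aZ-\delta V(ae)|_t\le C_N(M^2+\delta M).
\end{equation}

(a) Lemma~\ref{lem:three} gives
$[Z]_s\le Ce^{-\kappa N}M+C_N(M^2+\delta)$. Choose first $N$ large and
then $\eps_1$ small, so that this is at most $M/2+C_N\delta$. Then
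apply~\eqref{eq:iterate}.

(b) Let $N$ be arbitrary again. By (a) we have $M\le C\delta$ once
$\delta$ is small enough, depending on $N$. The function
$$
Y(t)=Z(t)-\delta w(a)-\delta(t-s)g(a)e
$$
satisfies $D_aY=D_aZ-\delta V(ae)$, and $[Y]_t\le C\delta$ for
$|t-s|\le N$. Lemma~\ref{lem:three} and~\eqref{eq:taylor} give
$$
|\overline Z{}'(s)-\delta g(a)|=|\overline Y{}'(s)|\le[Y]_s
\le Ce^{-\kappa N}\delta+C_N\delta^2 .
$$
Divide by $\delta$, let $\delta\to0$, and then let $N\to\infty$.

(c) At each end of $u$ we have $[Z]_s\to0$, so the first assertion
follows from (a) and~\eqref{eq:poincare}. With $a=\ev_+(u)$, it implies
$|D_a\xi|_t=O(e^{-\lambda t})$. Apply Lemma~\ref{lem:three} and
then~\eqref{eq:iterate} to $\phi(t)=[\xi]_t$ on $[s/2,\infty[$, with
$\gamma=O(e^{-\lambda s/2})$. This shows that $[\xi]_s$ decays
exponentially. By~\eqref{eq:poincare}, $\xi$ converges exponentially to
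an element of $\R e$. The negative end is symmetric.
\end{proof}

\end{document}
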